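\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of Claim]}{\end{proof}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}

\title{A List Colouring Version of the Earth--Moon Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Earth--Moon problem asks how many colours are needed for a union of $t$ planar graphs. Complete graphs show that $6t-2$ colours can be necessary when $t\ge3$. Euler's formula shows that $6t$ colours suffice, even if they have to be taken from prescribed lists. We prove that lists of size $6t-1$ suffice for all large $t$, so the bound given by Euler's formula is not optimal. Our bound is tight up to one colour.
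\end{abstract}

\section{Introduction}

The \emph{thickness} of a graph is the least number of planar graphs into which its edges can be partitioned. A graph of thickness $t$ has average degree less than $6t$, and so do its subgraphs. It can therefore be coloured greedily with $6t$ colours. In the other direction, $K_{6t-2}$ has thickness $t$ for all $t\ge3$~\cite{AG}. Determining the largest chromatic number of a graph of thickness $t$ is known as the Earth--Moon problem. It was raised by Ringel~\cite{Ringel} in 1959 for $t=2$; see~\cite{Hutchinson,JT} for the general question. Most of the work has concerned lower bounds for $t=2$, where a construction of Sulanke needs nine colours. Recently, Szeider~\cite{Szeider} showed that graphs with independence number two cannot improve on it.

\subsection{A list version of Ringel's problem}

A graph is \emph{$k$-choosable} if, whenever each vertex is given a list of $k$ colours, there is a proper colouring in which each vertex uses a colour of its list. The bounds above apply equally to the following question.

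\begin{problem}\label{prob}
What is the least $k$ such that all graphs of thickness $t$ are $k$-choosable?
\end{problem}

For $t=1$ the answer is five, by theorems of Thomassen~\cite{Thomassen} and Voigt~\cite{Voigt}. This is one less than the greedy bound. We know of no published improvement on the greedy bound for any $t\ge2$. We prove that one colour can also be saved when $t$ is large.

\begin{theorem}\label{thm:main}
There exists $t_0$ such that, for all $t\ge t_0$, every graph of thickness at most $t$ is $(6t-1)$-choosable.
\end{theorem}

A minimal counterexample to Theorem~\ref{thm:main} is a list-critical graph of average degree less than $6t$. Density alone cannot exclude such a graph: the bound of Kostochka and Yancey~\cite{KY} is attained by $6t$-critical graphs of average degree less than $6t$. Stronger bounds are known when cliques are small, by results of Kostochka and Stiebitz~\cite{KS} and of Kelly and Postle~\cite{KP}. They do not apply here, because a graph of thickness $t$ can contain cliques almost as large as the lists.

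Our proof uses several known techniques. We first precolour a set of vertices that includes those of very large degree, in the spirit of~\cite{KS}, and we select this set by minimising a potential, as in~\cite{KY}. On the remaining graph, we follow the approach of Reed~\cite{Reed}: a random partial colouring deals with the sparse neighbourhoods, and the near-cliques are treated separately. Our measure of sparsity for lists is similar to that of Kelly and Postle~\cite{KP}. The idea of adding edges among the outside neighbours of a near-clique appears in the work of Molloy and Reed~\cite{MR}. The main additional ingredient is a term of the potential that counts connected components in each planar layer. It handles the near-cliques on $6t-1$ vertices, for which an edge count leaves no room.

\subsection{Summary}

The bounds on the answer to Problem~\ref{prob} are now as follows.

\begin{center}
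\begin{tabular}{|l|c|c|c|c|}
\hline
 & $t=1$ & $t=2$ & $3\le t<t_0$ & $t\ge t_0$\\
\hline
lower bound & $5$ & $9$ & $6t-2$ & $6t-2$\\
\hline
upper bound & $5$ & $12$ & $6t$ & $6t-1$ (Theorem~\ref{thm:main})\\
\hline
\end{tabular}
\end{center}

Theorem~\ref{thm:main} falls short of a complete solution. It does not decide between $6t-2$ and $6t-1$, with or without lists, and it gives nothing for small $t$.

Section~\ref{sec:prel} contains notation and tools. We choose the precoloured set in Section~\ref{sec:pot}, describe the rest of the graph in Section~\ref{sec:dense}, and colour it in Section~\ref{sec:col}.

\section{Preliminaries}\label{sec:prel}

Throughout, $t$ is large and $k=6t-1$, so that $3t=(k+1)/2$. Asymptotic notation refers to $k\to\infty$, and the hidden constants do not depend on the graph. For a function $f$ on the vertices and a vertex set $X$, we write $f(X)=\sum_{v\in X}f(v)$.

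Let $G$ be the edge-disjoint union of spanning planar subgraphs $G_1,\dots,G_t$. For $X\subseteq V(G)$, let $e(X)$ and $m(X)$ be the numbers of edges and of non-edges of $G[X]$. Let $\kappa(X)$ be the total number of components of the graphs $G_1[X],\dots,G_t[X]$. The \emph{slack} of $X$ is
\begin{equation}\label{eq:slack}
s(X)=3t|X|-e(X)=\tfrac12|X|(k+2-|X|)+m(X).
\end{equation}
A planar graph on $j\ge1$ vertices has at most $3j-3$ edges, and at most $3j-6$ if $j\ge3$. Therefore
\begin{equation}\label{eq:euler}
s(X)\ge3\kappa(X)\ge0,\qquad\text{and}\qquad s(X)\ge6t=k+1\ \text{ if }|X|\ge3.
\end{equation}

We use the following probabilistic tools.
\begin{itemize}
\item \emph{Chernoff bounds.} Let $Z$ be a sum of independent indicator variables with mean $\nu$. Then $\Pr(Z\le(1-\delta)\nu)\le e^{-\delta^2\nu/2}$ for $0<\delta<1$, and $\Pr(Z\ge2\nu')\le e^{-\nu'/3}$ for $\nu'\ge\nu$. The same bounds hold for negatively associated indicators~\cite{DR}.
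\item \emph{Balls and bins.} If balls are placed in bins independently, then the indicators of the events ``ball $i$ is in bin $j$'' are negatively associated. So are non-decreasing functions of disjoint sets of these indicators~\cite{DR}.
\item \emph{The Local Lemma}~\cite{EL}. Suppose that each event of a finite family has probability at most $q$ and is mutually independent of all but at most $d\ge1$ others. If $4qd\le1$, then with positive probability none of the events occurs.
\end{itemize}
We apply the Local Lemma twice. Each time, independent choices are made at the vertices of a graph of maximum degree $O(k)$, and each vertex carries $k^{O(1)}$ bad events, determined by the choices within bounded distance of it. It is thus enough to show that each bad event has probability $\exp(-\Omega(\ln^2k))$. We call such an event \emph{negligible}.

Finally, we fix the constants
\[
\sigma=10^{-3},\qquad \eps=10^{-5},\qquad p=\eps/200,\qquad C=8/p^2,
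\]
and a large absolute constant $K$, specified in the proof of Lemma~\ref{lem:middle}.

\section{Precolouring a part of a minimal counterexample}\label{sec:pot}

Suppose that Theorem~\ref{thm:main} fails. Let $G=G_1\cup\dots\cup G_t$ be a counterexample with the least number $n$ of vertices, and let $L$ be an assignment of lists of size $k$ from which $G$ cannot be coloured. By minimality, every vertex has degree at least $k$. The \emph{excess} of $v$ is $x(v)=\deg_G(v)-k\ge0$. By~\eqref{eq:euler}, we have $x(V(G))<n$.

We first find a range of excesses that contributes little to this sum. Let $J=\lceil10K/\sigma\rceil$, $D_0=\lceil\ln^2k\rceil$ and $D_{j+1}=D_j^{100}$. For some $j<J$, the vertices with $D_j<x(v)\le D_{j+1}$ have total excess at most $n/J$. We fix $D=D_j$, so that $\ln^2k\le D\le(\ln k)^{O(1)}$. Let
\[
\psi(v)=\eps x(v)+\begin{cases}K\min\{x(v),D^{80}\}&\text{if }x(v)>D,\\0&\text{otherwise.}\end{cases}
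\]
At most $n/D^{100}$ vertices have excess more than $D^{100}$. Hence
\[
\psi(V(G))\le\eps n+Kn/J+Kn/D^{20}<\sigma n.
\]

Let $S\subseteq V(G)$ minimise the potential
\[
\Phi(S)=s(S)+0.03\,\kappa(S)+\sigma|S|-\psi(S).
\]
As $\Phi(\emptyset)=0<\Phi(V(G))$, we have $S\ne V(G)$. Let $H=G-S$. For $v\in V(H)$, we write $N(v)$ for the neighbourhood of $v$ \emph{in $H$}, and $b(v)$ for its number of neighbours in $S$.

\begin{lemma}\label{lem:pot}
Every $X\subseteq V(H)$ satisfies
\begin{align}
b(X)+\psi(X)&\le s(X)+0.03\bigl(\kappa(S\cup X)-\kappa(S)\bigr)+\sigma|X|\label{eq:fine}\\
&\le1.01\,s(X)+\sigma|X|.\label{eq:coarse}
\end{align}
In particular, $b(v)\le0.51k$ and $|N(v)|\le k/\eps$ for all $v\in V(H)$.
\end{lemma}

\begin{proof}
We have $s(S\cup X)=s(S)+s(X)-b(X)$, so~\eqref{eq:fine} restates $\Phi(S\cup X)\ge\Phi(S)$. Next, $\kappa(S\cup X)-\kappa(S)\le\kappa(X)\le s(X)/3$ gives~\eqref{eq:coarse}. Taking $X=\{v\}$ yields $b(v)+\eps x(v)\le0.51k$, which implies the last assertion.
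\end{proof}

By minimality, $G[S]$ has an $L$-colouring. Fix one. For $v\in V(H)$, let $L_1(v)$ consist of exactly $k-b(v)$ colours of $L(v)$ that are not used on its neighbours in $S$. Then
\begin{equation}\label{eq:list}
|L_1(v)|=k-b(v)=|N(v)|-x(v)\ge0.49k.
\end{equation}
To prove Theorem~\ref{thm:main}, it suffices to find an $L_1$-colouring of $H$.

A vertex $v$ of $H$ is \emph{high} if $x(v)\ge D^{80}$.

\begin{lemma}\label{lem:high}
The high vertices can be ordered so that, for each high vertex $v$, at least $(1+\eps)x(v)$ vertices of $N(v)$ are not high vertices preceding $v$.
\end{lemma}

\begin{proof}
Let $X$ be a non-empty set of high vertices. By~\eqref{eq:coarse}, $b(X)+1.01e(X)+\eps x(X)\le(3.03t+\sigma)|X|$. Multiplying by $2/1.01$, we get
\[
b(X)+2e(X)+1.9\eps x(X)\le(k+2)|X|.
\]
So some $v\in X$ has at most $k+2-1.9\eps x(v)\le k-\eps x(v)$ neighbours in $S\cup X$. It then has at least $(1+\eps)x(v)$ neighbours in $V(H)\sm X$. We start with the set of all high vertices, place such a vertex last, and repeat.
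\end{proof}

\section{Near-cliques in the uncoloured part}\label{sec:dense}

For $v\in V(H)$, let
\[
\mu(v)=\frac1k\sum_{u\in N(v)}|L_1(u)\sm L_1(v)|+\frac1{k^2}\sum_{\{u,u'\}}|L_1(u)\cap L_1(u')\cap L_1(v)|,
\]
where the second sum is over the non-edges of $H[N(v)]$. This measures the number of colours that $v$ can save in a random colouring. We show that if $\mu(v)$ is small, then $N(v)$ is close to a clique on $k$ vertices.

\begin{lemma}\label{lem:near}
There is an absolute constant $K_0$, independent of $K$, such that for every non-high vertex $v$ of $H$, each of $k\,b(v)$, $m(N(v))$, $s(N(v))$ and $\psi(N(v))$ is at most $K_0(\mu(v)+1)k$.
\end{lemma}

\begin{proof}
Let $N=N(v)$ and $\theta=\mu(v)+1$. By~\eqref{eq:list}, $0.49k\le|N|\le1.01k$. For $u\in N$, let $r(u)=|L_1(v)\sm L_1(u)|$. Since $r(u)=b(u)-b(v)+|L_1(u)\sm L_1(v)|$, we have
\begin{equation}\label{eq:bN}
b(N)\ge|N|b(v)+r(N)-\theta k.
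\end{equation}

We now bound $m(N)$. At most $100\theta$ vertices $u\in N$ have $|L_1(u)\sm L_1(v)|>0.01k$. For each other vertex $u\in N$, the set $M(u)=L_1(u)\cap L_1(v)$ has size at least $0.48k$. Call a non-edge $uu'$ between two of these other vertices \emph{cheap} if $|M(u)\cap M(u')|<0.01k$. By the definition of $\mu(v)$, only $O(\theta k)$ non-edges of $H[N]$ are not cheap.

The cheap non-edges form a triangle-free graph, because $3\cdot0.48k-0.03k>|L_1(v)|$. Let $W$ be the set of their ends. Every $u\in W$ has $r(u)\ge0.47k$. By Mantel's theorem, the number of cheap non-edges is at most
\[
\frac{|W|^2}{4}\le\frac{1.01k}{4}\cdot\frac{r(N)}{0.47k}\le0.54\,r(N).
\]
So $m(N)\le0.54\,r(N)+O(\theta k)$. As $k-|N|\le b(v)$, it follows from~\eqref{eq:slack} that
\[
s(N)\le0.54\bigl(|N|b(v)+r(N)\bigr)+O(\theta k).
\]
Together with~\eqref{eq:coarse} and~\eqref{eq:bN}, this gives $|N|b(v)+r(N)=O(\theta k)$. The bounds on $b(v)$, $m(N)$ and $s(N)$ follow, and the bound on $\psi(N)$ follows from~\eqref{eq:coarse}.
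\end{proof}

We divide the non-high vertices of $H$ into three types. Such a vertex $v$ is \emph{sparse} if $\mu(v)\ge C(x(v)+D)$. If it is not sparse, then it is \emph{dense} when $x(v)\le D$, and \emph{intermediate} when $x(v)>D$.

\begin{lemma}\label{lem:middle}
If $v$ is intermediate, then at least $0.8k$ vertices of $N(v)$ have smaller excess than $v$.
\end{lemma}

\begin{proof}
We have $\mu(v)+1\le(2C+1)x(v)$. By Lemma~\ref{lem:near}, $|N(v)|\ge0.9k$ and $\psi(N(v))\le K_0(2C+1)x(v)k$. Since $D<x(v)<D^{80}$, a vertex $u$ with $x(u)\ge x(v)$ has $\psi(u)\ge Kx(v)$. Taking $K=10K_0(2C+1)$, at most $0.1k$ vertices of $N(v)$ are of this kind.
\end{proof}

\subsection{Clusters}

Let $v$ be dense and let $N=N(v)$. By Lemma~\ref{lem:near}, $|N|=k\pm O(D)$, and each of $m(N)$, $s(N)$ and $x(N)$ is $O(Dk)$. Define
\[
X=\{u\in V(H):|N\sm N(u)|\le k/D^5\},\qquad Q=Q(v)=\{u\in X:x(u)\le k/100\}.
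\]
For $u\in X$, let $\bar d(u)$ be the number of other vertices of $X$ that are not adjacent to $u$. A vertex $u\in N\cap X$ is \emph{typical} if $x(u)+\bar d(u)\le D^7$. Typical vertices belong to $Q$.

\begin{lemma}\label{lem:cluster}
With this notation, the following hold.
\begin{enumerate}[label=(\roman*)]
\item $|N\sm X|=O(D^6)$, $|X\sm N|=O(D)$ and $|X\sm Q|=O(D)$. In particular, $|Q|=k\pm O(D^6)$.
\item Every $u\in X$ has $\bar d(u)\le2k/D^5$, and $x(N\cap X)+\bar d(X)=O(Dk)$.
\item All but $O(k/D^6)$ vertices of $N\cup X$ are typical. A typical vertex has at most $D^8$ neighbours in $V(G)\sm Q$.
\item If $v'$ is dense and $Q(v')$ meets $Q$, then $v'$ has at least $0.9k$ neighbours in $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first bound in (i) follows from $m(N)=O(Dk)$. Each vertex of $X\sm N$ has at least $0.95k$ neighbours in $N$, so $0\le s(N\cup X)\le s(N)-0.4k|X\sm N|$. This gives the second bound. The third follows from the second and from $x(N)=O(Dk)$.

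Part (ii) follows from (i), since $m(X)\le m(N)+|X\sm N||X|=O(Dk)$. The first statement of (iii) follows from (i) and (ii). For the second, a typical vertex $u$ has at most $k+x(u)-(|Q|-1-\bar d(u))\le D^8$ neighbours outside $Q$.

For (iv), let $u\in Q\cap Q(v')$. The set $N(u)$ has size at most $1.01k$, and it contains $k-o(k)$ vertices of each of $N$ and $N(v')$. So $|N\cap N(v')|\ge0.98k$, and we conclude by (i).
\end{proof}

Choose a maximal set of dense vertices $v$ whose sets $Q(v)$ are pairwise disjoint. We call these sets the \emph{clusters}. For a cluster $Q$, we write $N_Q$ and $X_Q$ for the associated sets $N$ and $X$, and we let $a_Q=k-|X_Q|$. The cluster is \emph{loose} if $m(X_Q)\ge k/D$, and \emph{tight} otherwise. By Lemma~\ref{lem:cluster}(iv), every dense vertex has at least $0.9k$ neighbours in some cluster.

The next lemma says that many vertices of a tight cluster have lists of size at least $|X_Q|$. It is the reason for the term $\kappa$ in the potential.

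\begin{lemma}\label{lem:tight}
If $Q$ is tight, then at least $\sigma k$ vertices $u\in X_Q$ have $b(u)\le a_Q$.
\end{lemma}

\begin{proof}
Write $X=X_Q$ and $a=a_Q$. By~\eqref{eq:slack}, $s(X)=(a+2)|X|/2+o(k)$. As $s(X)\ge k+1$ and $|X|=k\pm o(k)$, we have $a\ge0$. Suppose that the conclusion fails, so that
\begin{equation}\label{eq:many}
b(X)\ge(a+1)(|X|-\sigma k).
\end{equation}
If $a\ge1$, then $a+2\le\frac32(a+1)$, and~\eqref{eq:coarse} gives $b(X)\le0.8(a+1)|X|$. This contradicts~\eqref{eq:many}.

So $a=0$, that is, $|X|=k$. Then $s(X)=k+o(k)$, and at least $(1-\sigma)k$ vertices of $X$ have a neighbour in $S$. Let $\delta_i=3k-6-|E(G_i[X])|\ge0$. We have $\sum_i\delta_i=s(X)-6t=o(k)$. The components of a planar graph can be linked by new edges while preserving planarity, so $G_i[X]$ has at most $1+\delta_i$ components. Hence $\kappa(X)\le t+o(k)$.

Let $r_i$ be the number of components of $G_i[S]$ that have a neighbour in $X$ in the graph $G_i$. Contract each of them to a vertex, and keep only $X$ and the contracted vertices. After deleting parallel edges, we obtain a planar graph on $k+r_i$ vertices. It has at most $3r_i+\delta_i$ edges between $X$ and the contracted vertices. Summing over $i$ gives $3\sum_ir_i\ge(1-\sigma)k-o(k)$.

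Each component of $G_i[S\cup X]$ either meets $X$, or is a component of $G_i[S]$ not counted by $r_i$. Therefore
\[
\kappa(S\cup X)-\kappa(S)\le\kappa(X)-\sum_ir_i\le\frac k6-\frac{(1-\sigma)k}3+o(k)\le-0.16k.
\]
Now~\eqref{eq:fine} gives $b(X)\le(1-0.0048+\sigma)k+o(k)$. As $\sigma=0.001$, this contradicts~\eqref{eq:many}.
\end{proof}

\section{Choosability of graphs of large thickness}\label{sec:col}

In this section we construct an $L_1$-colouring of $H$, which proves Theorem~\ref{thm:main}. We add a few constraints around the tight clusters, colour a small random part of the graph, and then complete the colouring deterministically.

\subsection{Protecting the tight clusters}

In each tight cluster $Q$ we will choose a set $W_Q$ of typical vertices, called \emph{witnesses}. Let $Y_Q$ be the set of vertices of $V(H)\sm X_Q$ with a neighbour in $W_Q$. A vertex is \emph{constrained} if it belongs to some set $Y_Q$.

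\begin{lemma}\label{lem:witness}
The witnesses can be chosen so that the following hold.
\begin{enumerate}[label=\textbf{W\arabic*}]
\item\label{W1} Each set $W_Q$ has size at most $2D^{20}$, and each vertex of $H$ is adjacent to at most $D^{21}$ witnesses.
\item\label{W2} If $v$ is not high and $\mu(v)\le k^{0.01}$, then at most $k^{1/3}$ vertices of $N(v)$ are constrained.
\item\label{W3} Each set $W_Q$ contains at least $D^{13}$ unconstrained vertices $w$ with $b(w)\le a_Q$. For each $u\in Y_Q$, it also contains at least $D^{13}$ unconstrained vertices that are not adjacent to $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Make each typical vertex of a tight cluster a witness, independently with probability $D^{20}/k$. Each failure of \ref{W1} is negligible by the Chernoff bounds.

Let $v$ be as in \ref{W2} and let $N=N(v)$. The number of edges of $G$ leaving $N$ is
\[
|N|(k+1-|N|)+x(N)+2m(N),
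\]
which is $O(k^{1.01})$ by Lemma~\ref{lem:near}. So, outside a negligible event, at most $k^{0.2}$ witnesses have a neighbour in $N$. By Lemma~\ref{lem:cluster}(iii), each of them makes at most $D^8$ vertices constrained. This gives \ref{W2}.

For \ref{W3}, fix a tight cluster $Q$. Let $A$ be either $\{w\in X_Q:b(w)\le a_Q\}$, or $N_Q\sm N(u)$ for some $u\in V(H)\sm X_Q$ with a neighbour in $Q$. By Lemma~\ref{lem:tight} or by the definition of $X_Q$, we have $|A|\ge k/D^5$. Reveal the witnesses outside $Q$. As $Y_Q\cap Q=\emptyset$, they determine which vertices of $Q$ are constrained. Outside a negligible event, at most $k^{1/3}$ vertices of $Q\cap N_Q$ are constrained, by the previous paragraph. In that case, $A$ contains at least $k/(2D^5)$ unconstrained typical vertices, by Lemma~\ref{lem:cluster}(iii). The expected number of witnesses among them is at least $D^{15}/2$, so having fewer than $D^{13}$ is negligible. The Local Lemma completes the proof.
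\end{proof}

Fix such a choice. For a tight cluster $Q$, let $R_Q$ be the union of those sets $L_1(w)\sm L_1(w')$, with $w,w'\in W_Q$, that have size at most $D^9$. Let $H^+$ be obtained from $H$ by making each $Y_Q$ a clique, and let
\[
L_2(u)=L_1(u)\sm\bigcup_{Q:\,u\in Y_Q}R_Q.
\]
We make no claim about the thickness of $H^+$. We have $|Y_Q|\le2D^{28}$ and $|R_Q|\le4D^{49}$, and each vertex lies in at most $D^{21}$ sets $Y_Q$. So at each vertex, the number of new edges plus the number of lost colours is at most $D^{71}$. At an unconstrained vertex this number is zero.

\begin{lemma}\label{lem:pairs}
Each loose cluster contains $D^3$ disjoint pairs of vertices that are non-adjacent in $H^+$.
\end{lemma}

\begin{proof}
Let $Q$ be loose. By Lemma~\ref{lem:cluster}, only $O(k/D^4)$ non-edges of $H[X_Q]$ meet $X_Q\sm Q$. By \ref{W2}, only $O(k^{2/3})$ have two constrained ends. So $H^+[Q]$ has at least $k/(2D)$ non-edges. Each vertex lies in at most $2k/D^5$ of them, so we can choose $D^4/8\ge D^3$ disjoint ones greedily.
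\end{proof}

We fix $D^3$ such pairs in each loose cluster, and call them its \emph{marked pairs}.

\subsection{A random partial colouring}

Order the vertices of $H$ as follows:
\begin{enumerate}
\item the high vertices outside the clusters, in the order of Lemma~\ref{lem:high};
\item the intermediate vertices outside the clusters, by non-increasing excess;
\item the dense vertices outside the clusters;
\item the clusters, one after another;
\item the sparse vertices outside the clusters.
\end{enumerate}
The vertices of the first three groups are \emph{early}. For an early vertex $v$, let $N^+(v)$ be the set of vertices of $N(v)$ that come after it. If $v$ is high, then $|N^+(v)|\ge(1+\eps)x(v)$ and $x(v)\ge D^{80}$. Otherwise $x(v)<D^{80}$, and $|N^+(v)|\ge0.8k$ by Lemmas~\ref{lem:middle} and~\ref{lem:cluster}(iv). In both cases,
\begin{equation}\label{eq:early}
(1-2p)|N^+(v)|>x(v)+D^{71}.
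\end{equation}

We call the following sets \emph{monitored}: the sets $N^+(v)$ for early $v$, the clusters, the union of the marked pairs of each loose cluster, and the sets of unconstrained witnesses provided by \ref{W3}. Each has size at least $D$.

\begin{lemma}\label{lem:random}
There is a proper partial $L_2$-colouring of $H^+$ such that:
\begin{enumerate}[label=(\roman*)]
\item at most $2p|A|$ vertices of each monitored set $A$ are coloured;
\item for each sparse vertex $v$, the number of coloured vertices of $N(v)$ exceeds the number of colours of $L_1(v)$ used on them by more than $x(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Independently, each vertex $u$ picks at most one colour, each colour of $L_2(u)$ being picked with probability $p/k$. It keeps this colour if none of its neighbours in $H^+$ picks the same one. Each failure of (i) is negligible by the Chernoff bounds.

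Let $v$ be sparse, so that $|N(v)|\le2k$. A \emph{configuration} of colour $c$ is either
\begin{itemize}
\item a vertex $u\in N(v)$ with $c\in L_2(u)\sm L_1(v)$, or
\item two vertices $u,u'\in N(v)$, non-adjacent in $H^+$, with $c\in L_2(u)\cap L_2(u')\cap L_1(v)$.
\end{itemize}
It is \emph{realised} if all its vertices pick $c$. Let $\nu$ be the expected number of realised configurations, over all colours.

With $H$ and $L_1$ in place of $H^+$ and $L_2$, the ratio $\nu/p^2$ would equal $\mu(v)$. Each constrained vertex of $N(v)$ decreases this ratio by at most $4D^{71}/k$. The total decrease is always at most $8D^{71}$, and by \ref{W2} it is less than $1$ if $\mu(v)\le k^{0.01}$. In both cases it is at most $\mu(v)/2$. So
\[
\nu\ge p^2\mu(v)/2\ge4(x(v)+D).
\]

Let $Z_1$ be the number of colours that have a realised configuration. Given that a configuration of colour $c$ is realised, no other vertex of $N(v)$ picks $c$ with probability at least $1-2p$. Hence $\mathbb EZ_1\ge(1-2p)\nu$. Viewing vertices as balls and colours as bins, $Z_1$ is a sum of negatively associated indicators. So the event $Z_1<\nu/2$ is negligible.

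Let $Z_2$ be the number of colours that have a realised configuration in which some vertex does not keep its colour. Such a colour $c$ is certified by a configuration and one more vertex, adjacent to it in $H^+$, all of which pick $c$. The graph $H^+$ has maximum degree at most $2k/\eps$, so the probabilities of all certificates sum to at most $4p\nu/\eps=\nu/50$. Certificates of distinct colours can occur together only if their vertex sets are disjoint, and then they are independent. With $j=\lceil\nu/4\rceil$, we get
\[
\Pr(Z_2\ge j)\le\frac{(\nu/50)^j}{j!}\le\left(\frac{4e}{50}\right)^j\le e^{-\nu/4}.
\]
So this event is negligible too.

Outside these two events, more than $\nu/4>x(v)$ colours have a configuration whose vertices all keep that colour. Each such colour contributes at least one to the difference in (ii). The Local Lemma completes the proof.
\end{proof}

\subsection{Completing the colouring}

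\begin{proof}[Proof of Theorem~\ref{thm:main}]
We extend the colouring of Lemma~\ref{lem:random}, following the order above. Until all clusters are coloured, we maintain a proper partial $L_2$-colouring of $H^+$. For an uncoloured vertex $u$, let $A(u)$ be the set of colours of $L_2(u)$ not currently used on its neighbours in $H^+$. If $N(u)$ contains $\ell$ uncoloured vertices, then by~\eqref{eq:list},
\begin{equation}\label{eq:avail}
|A(u)|\ge\ell-x(u)-D^{71},\qquad\text{and}\qquad|A(u)|\ge\ell-x(u)\ \text{ if $u$ is unconstrained}.
\end{equation}
By~\eqref{eq:early} and Lemma~\ref{lem:random}(i), the early vertices can be coloured greedily.

Suppose that we reach a cluster $Q$, and let $Q'$ be its set of uncoloured vertices. Then $|Q'|\ge(1-2p)|Q|\ge0.99k$. Each $u\in Q'$ has at least $|Q'|-1-\bar d(u)$ neighbours in $Q'$. Call $u\in Q'$ \emph{good} if it is unconstrained and $x(u)+\bar d(u)<D^2$. By Lemma~\ref{lem:cluster} and \ref{W2}, all but $o(k)$ vertices of $Q'$ are good. By~\eqref{eq:avail},
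\begin{equation}\label{eq:lists}
|A(u)|\ge|Q'|-k/50\ \text{ for all }u\in Q',\qquad|A(u)|\ge|Q'|-D^2\ \text{ for all good }u\in Q'.
\end{equation}

A \emph{violator} is a set $U\subseteq Q'$ with $|\bigcup_{u\in U}A(u)|<|U|$. If there is no violator, then by Hall's theorem the vertices of $Q'$ can be given distinct available colours. By the first part of~\eqref{eq:lists}, a violator $U$ contains a good vertex. By the second part,
\begin{equation}\label{eq:violator}
|Q'\sm U|<D^2.
\end{equation}

\begin{claim}
If $Q$ is loose, then the colouring extends to $Q$.
\end{claim}

\begin{poc}
By Lemma~\ref{lem:random}(i), at least $D^3/2$ marked pairs lie in $Q'$. While some uncoloured marked pair has a common available colour, give that colour to both its vertices and remove them from $Q'$. Stop after at most $D^2$ steps. Each step decreases $|Q'|$ by two and each $|A(u)|$ by at most one, so~\eqref{eq:lists} and~\eqref{eq:violator} remain valid.

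If we perform $D^2$ steps, then each remaining good vertex has at least $|Q'|$ available colours, so there is no violator. Otherwise, at least $D^2$ marked pairs remain, and the two vertices of each have disjoint sets of available colours. By~\eqref{eq:violator}, a violator contains one of these pairs. But that pair alone has at least $2(|Q'|-k/50)\ge|Q'|$ available colours. Again there is no violator.
\end{poc}

\begin{claim}
If $Q$ is tight, then the colouring extends to $Q$.
\end{claim}

\begin{poc}
Suppose that $U$ is a violator. Let $P$ consist of the colours of $\bigcup_{u\in U}A(u)$ and the colours currently used on $X_Q$. Then
\[
|P|\le|U|-1+|X_Q|-|Q'|<|X_Q|=k-a_Q\le k.
\]
Let $W$ be the set of unconstrained witnesses in $U$. An unconstrained vertex has the same list in $L_1$ and $L_2$, and the same neighbours in $H$ and $H^+$. Therefore:
\begin{equation}\label{eq:block}
\text{for all $w\in W$, each colour of $L_1(w)\sm P$ is used on a vertex of $N(w)\cap Y_Q$.}
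\end{equation}
By Lemma~\ref{lem:cluster}(iii), it follows that $|L_1(w)\sm P|\le D^8$ and $|L_1(w)|\ge k-D^8$ for all $w\in W$. Hence $|P\sm L_1(w)|\le2D^8$. So for all $w,w'\in W$, the set $L_1(w)\sm L_1(w')$ has size at most $3D^8\le D^9$, and it is contained in $R_Q$.

Each of the sets in \ref{W3} has at least $(1-2p)D^{13}$ vertices in $Q'$, so it meets $W$ by~\eqref{eq:violator}. In particular, some $w\in W$ has $b(w)\le a_Q$. Then $|L_1(w)|>|P|$, and we can choose $c\in L_1(w)\sm P$. By~\eqref{eq:block}, the colour $c$ is used on some $u\in Y_Q$. Thus $c\in L_2(u)$, and so $c\notin R_Q$.

By \ref{W3} again, some $w'\in W$ is not adjacent to $u$. As $c\notin R_Q$, we have $c\in L_1(w')\sm P$. By~\eqref{eq:block}, the colour $c$ is used on a neighbour $u'\in Y_Q$ of $w'$, and $u'\ne u$. This is impossible, because $Y_Q$ is a clique of $H^+$.
\end{poc}

It remains to colour the sparse vertices outside the clusters. For this we return to the graph $H$ and the lists $L_1$. Let $v$ be such a vertex. By Lemma~\ref{lem:random}(ii), however the colouring is extended, fewer than $|N(v)|-x(v)=|L_1(v)|$ colours of $L_1(v)$ are used on $N(v)$. So these vertices can be coloured greedily.

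We obtain an $L_1$-colouring of $H$. Together with the colouring of $G[S]$, it is an $L$-colouring of $G$, a contradiction.
\end{proof}

\end{document}
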